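\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\IP}{\mathbb P}
\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\ko}{\mathcal O}
\newcommand{\kc}{\mathcal C}
\newcommand{\muhat}{\widehat\mu}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\title[Pushing curves forward]{Pushing curves forward: a short path to irrational Seshadri constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rollenske proved that minimal valuations on a polarised surface force maximal Seshadri constants on its very general cyclic covers. We deduce this from the projection formula, applied to one curve at a time. The argument uses neither the linear systems of the cover nor its Galois group.

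We also give self-contained proofs of his applications to K3 surfaces of degree two and to surfaces in $\IP^3$, including the Nagata type statement on which they rest.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For an ample line bundle $L$ on a complex projective surface $X$, the Seshadri constant at a smooth point $x$ is
\[
\varepsilon(L;x)=\inf_{C\ni x}\frac{L\cdot C}{\mult_xC}.
\]
It never exceeds $\sqrt{L^2}$, and it is called \emph{maximal} when it reaches this bound. Irrational values were first exhibited on rational surfaces \cite{LU,MMSZ}. Rollenske \cite{Rol} then found them in Picard number one, starting from OpenAI's proof of Nagata's conjecture \cite{OAI} in the valuative form given to it by Tevelev \cite{Tev}.

Here is the setting of \cite{Rol}. Let $S$ be a normal projective surface with an ample line bundle $H$, and let $\kc_q(S)$ be the irreducible variety of curvilinear subschemes of length $q$ supported at one smooth point. In suitable local parameters such a scheme is $Z=V(u^q,v)$. Let $\nu_Z$ be the monomial valuation with $\nu_Z(u)=1$ and $\nu_Z(v)=q$. A dimension count shows that
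\[
\muhat_H(\nu_Z):=\sup\{\nu_Z(F)/k:\ k\ge1,\ F\in|kH|\}\ \ge\ \sqrt{qH^2},
\]
and $\nu_Z$ is \emph{minimal} in case of equality. After the authors of \cite{DHKRS}, the pair $(S,H)$ is called \emph{DHKRS in degree $q$} if $\nu_Z$ is minimal for very general $Z\in\kc_q(S)$. A linear system is \emph{$q$-inclusive} if the general $Z\in\kc_q(S)$ lies in the smooth locus of one of its members.

The purpose of this note is to give a simpler proof of the main result of \cite{Rol}.

\begin{mainthm}[Rollenske]\label{thm:A}
Assume that $(S,H)$ is DHKRS in degree $q\ge2$, and let $N$ be a Cartier divisor for which $|qN|$ is $q$-inclusive and has reduced general member. If $\pi\colon X\to S$ is the simple cyclic cover of degree $q$ with very general branch divisor in $|qN|$, then
\[
\varepsilon(\pi^*H;x)=\sqrt{qH^2}\qquad\text{at very general points }x\in X.
\]
\end{mainthm}

The earlier arguments bound the vanishing orders of all sections of all multiples of $\pi^*H$ at a ramification point. Rollenske does so by splitting these sections into eigenvectors of the Galois group. Cao \cite[Sect.~2]{Cao} takes field norms instead, after showing that $\nu_Z$ has only one extension to $\IC(X)$ by computing its ramification index and residue degree. Both then move the bounds through a family in which the spaces of sections have constant dimension.

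None of this is needed. A smooth curve germ $\gamma\supset Z$ pulls back to a germ of multiplicity at least $q$ at the ramification point $x$. For a curve $C\ni x$ and general $\gamma$ this gives
\[
q\cdot\mult_xC\ \le\ (C\cdot\pi^*\gamma)_x\ \le\ (\pi_*C\cdot\gamma)_{\pi(x)}\ =\ \nu_Z(\pi_*C),
\]
and minimality bounds the right-hand side in terms of $\pi^*H\cdot C$. The only other ingredients are two standard ones, versions of which also occur in the earlier proofs: a Riemann--Roch count and semicontinuity. The argument applies equally to finite covers that are not cyclic (Proposition~\ref{prop:push}).

We also prove the other two theorems of \cite{Rol}, without quoting any result of Nagata type.

\begin{mainthm}[Tevelev, Rollenske]\label{thm:B}
Each pair $(S,H)$ in Table~\ref{tab} is DHKRS in the indicated degrees.
\end{mainthm}

\begin{table}[ht]
\begin{tabular}{@{}lll@{}}
\toprule
$S$ & $H$ & degrees\\
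\midrule
$\IP^2$ & $\ko(1)$ & $q=1,4$ and $q\ge9$\\
general del Pezzo surface of degree $\ell$ & $-K_S$ & $q\ge\ell$\\
$\IP^1\times\IP^1$ & $\ko(1,1)$ & $q\ge8$\\
$\IP(1,1,2)$ & $\ko(4)$ & $q\ge8$\\
$\IP(1,2,3)$ & $\ko(6)$ & $q\ge6$\\
$\Sym^2E$, for all but countably many elliptic curves $E$ & $\ko(C_p)$ & $q\ge1$\\
\bottomrule
\end{tabular}
\medskip
\caption{DHKRS surfaces. Here $C_p=\{p+e:e\in E\}$.}\label{tab}
\end{table}

The two rows with moduli appear in \cite{Rol} without a qualifier; they are proved and used there for very general surfaces.

\begin{mainthm}[Rollenske]\label{thm:C}
Let $(X,L)$ be
\begin{enumerate}
\item[(i)] a very general polarised K3 surface with $L^2=2$, or
\item[(ii)] a very general surface in $\IP^3$ of degree $d\in\{4,6,8\}$ or $d\ge9$, with $L=\ko_X(1)$.
\end{enumerate}
Then $\varepsilon(L;x)=\sqrt{L^2}$ at very general $x\in X$. These surfaces have Picard number one, and the constant is irrational whenever $L^2$ is not a square.
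\end{mainthm}

\subsection*{Credits}
What is new here is the proof of Theorem~\ref{thm:A}. Section~\ref{sec:examples} is a condensed form of the argument of \cite{OAI,Tev}, to which its ideas belong: the triangle of exponents, the limit of theta functions and the passage to the normal bundle. Polynomial division and a transverse rescaling are used for the first and last of these by Matsumoto \cite{Mat}. We add the observation that everything is holomorphic in the modulus of the elliptic curve, which makes the families of surfaces in \cite[Sect.~4]{Rol} unnecessary. Bruce \cite{Bru} and Ito \cite{Ito} give other approaches, based on nodal curves. The covers in Section~\ref{sec:appl} are those of \cite{Rol}, with a simple choice of branch curve.

\section{Seshadri constants and contact with curvilinear schemes}

Surfaces are integral and projective over $\IC$. The surface $S$ is always normal, but $X$ need not be. For $c\ge0$ we have $\varepsilon(L;x)\ge c$ exactly when $L-cE_x$ is nef on the blow-up of $X$ at the smooth point $x$, with exceptional curve $E_x$ \cite[Sect.~5.1]{Laz}. We recall the usual semicontinuity statement, in a form that allows singular fibres.

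\begin{lem}\label{lem:semicont}
Let $\mathcal X\to T$ be flat and projective over an irreducible variety, with a relatively ample line bundle $L$. If one fibre is an integral surface with maximal Seshadri constant at some smooth point, then the very general fibre has maximal Seshadri constant at its very general points.
\end{lem}

\begin{proof}
Shrink $T$ so that all fibres $X_t$ are integral \cite[12.2.4]{EGA}. Their smooth points form an irreducible open set $U\subset\mathcal X$, and blowing up the diagonal in $\mathcal X\times_TU$ gives a projective family over $U$ with fibres $\operatorname{Bl}_xX_t$. A line bundle that is nef on one fibre of such a family is nef on the very general fibre \cite[Prop.~1.4.14]{Laz}. Apply this to $L-cE_x$ for all rational $0<c<\sqrt{L_t^2}$, noting that $L_t^2$ is constant. This excludes countably many proper closed subsets of $U$, each of which meets the general $X_t$ in a proper closed subset of its smooth locus.
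\end{proof}

\subsection*{Valuations as intersection numbers}
Let $Z=V(u^q,v)\in\kc_q(S)$ be supported at $\bar x$. For a nonzero germ $F=\sum c_{ij}u^iv^j$ we have by definition
\[
\nu_Z(F)=\min\{i+qj:\ c_{ij}\ne0\}.
\]
On a smooth curve germ $\gamma\supset Z$ the function $v$ vanishes to order at least $q$, so $F$ vanishes to order at least $\nu_Z(F)$. On the other hand, the coefficient of $u^{\nu_Z(F)}$ in $F(u,cu^q)$ is a nonzero polynomial in $c$. This gives the familiar description
\begin{equation}\label{eq:contact}
\nu_Z(F)=\min_{\gamma\supset Z}\,(F\cdot\gamma)_{\bar x},\qquad\text{attained by $\gamma=\{v=cu^q\}$ for general $c\in\IC$.}
\end{equation}
In particular $\nu_Z$ does not depend on the parameters, which may be algebraic or analytic.

The inequality $\nu_Z(F)\ge m$ amounts to $m^2/2q+O(m)$ linear conditions. So for a line bundle $M$ with $M^2>0$,
\begin{equation}\label{eq:count}
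h^0(kM)\ge\tfrac12k^2M^2+O(k)\quad\Longrightarrow\quad\muhat_M(\nu_Z)\ge\sqrt{qM^2}.
\end{equation}
A standard perturbation, used for $\ord_x$ in \cite[Sect.~2]{Rol}, turns minimality into a bound for arbitrary curves.

\begin{lem}\label{lem:curves}
If $\nu_Z$ is minimal for $H$, then every effective Weil divisor $D$ on $S$ satisfies
\[
\nu_Z(D)\le\sqrt{q/H^2}\;H\cdot D .
\]
\end{lem}

\begin{proof}
After resolving the singularities of $S$ and taking the strict transform of $D$, we may assume that $S$ is smooth and $H$ is nef and big. For large $n$ the divisor $M=nH-D$ has $M^2>0$ and $M\cdot H>0$. Then $h^0(K_S-kM)=0$ for $k\gg0$, so \eqref{eq:count} applies by Riemann--Roch. Adding $kD$ to the members of $|kM|$ shows that
\[
\nu_Z(D)+\sqrt{qM^2}\le n\,\muhat_H(\nu_Z)=n\sqrt{qH^2}.
\]
Now insert $\sqrt{M^2}=n\sqrt{H^2}-H\cdot D/\sqrt{H^2}+O(1/n)$ and let $n\to\infty$.
\end{proof}

\section{Finite covers of DHKRS surfaces}

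\begin{prop}\label{prop:push}
Let $Z=V(u^q,v)\in\kc_q(S)$ be supported at $\bar x$, with $\nu_Z$ minimal for $H$. Let $\pi\colon X\to S$ be a finite morphism of degree $q$, and $x\in X$ a smooth point over $\bar x$ such that $\ord_x\pi^*v\ge q$. Then $\varepsilon(\pi^*H;x)=\sqrt{qH^2}$.
\end{prop}

\begin{proof}
Let $C\ni x$ be an integral curve, and let $\gamma=\{v=cu^q\}$ with $c$ general. The equation $\pi^*v-c(\pi^*u)^q$ of $\pi^*\gamma$ has order at least $q$ at $x$. Therefore
\[
q\cdot\mult_xC\le(C\cdot\pi^*\gamma)_x\le(\pi_*C\cdot\gamma)_{\bar x}=\nu_Z(\pi_*C)\le\sqrt{q/H^2}\;\pi^*H\cdot C .
\]
The second step is the projection formula $(\pi_*C\cdot\gamma)_{\bar x}=\sum_{\pi(x')=\bar x}(C\cdot\pi^*\gamma)_{x'}$. The third is \eqref{eq:contact}, and the last is Lemma~\ref{lem:curves} together with $H\cdot\pi_*C=\pi^*H\cdot C$. Thus $\varepsilon(\pi^*H;x)\ge\sqrt{qH^2}$, and this is the largest possible value because $(\pi^*H)^2=qH^2$.
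\end{proof}

The simple cyclic cover attached to $\sigma\in H^0(S,qN)$ is the subscheme $X_\sigma=\{s^q=\sigma\}$ of the total space of $\ko_S(N)$, with fibre coordinate $s$. It is finite and flat of degree $q$ over $S$.

\begin{cor}\label{cor:cyclic}
If the smooth locus of the divisor of $\sigma$ contains some $Z\in\kc_q(S)$ with $\nu_Z$ minimal for $H$, then $X_\sigma$ is integral, it is smooth at the point $x$ over the support of $Z$, and $\varepsilon(\pi^*H;x)=\sqrt{qH^2}$.
\end{cor}

\begin{proof}
Let $v$ be the function representing $\sigma$ near $Z$, and complete it to local parameters $(u,v)$. Then $Z=V(u^q,v)$, and the cover has the local equation $s^q=v$. So it is integral by Eisenstein's criterion and smooth at $x$, and $\ord_x\pi^*v=q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For very general $Z\in\kc_q(S)$ the valuation $\nu_Z$ is minimal and $Z$ lies in the smooth locus of a member of $|qN|$. So Corollary~\ref{cor:cyclic} applies to one member of the flat projective family $(X_\sigma)$ over $H^0(S,qN)$, and Lemma~\ref{lem:semicont} finishes the proof.
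\end{proof}

The reducedness hypothesis was not used. It only serves to make $X$ normal.

\section{A supply of DHKRS surfaces}\label{sec:examples}

Fix local parameters and the monomial valuation $\nu$ of weights $(1,q)$. For germs $F_1,\dots,F_n$ consider the condition
\begin{equation}\label{eq:open}
\nu(F)\le m\quad\text{for every nontrivial linear combination $F$ of the $F_i$.}
\end{equation}
It says that the finite matrix of their Taylor coefficients of weight at most $m$ has rank $n$, so it survives small perturbations of the $F_i$. For a basis of $H^0(S,kH)$ and $\nu=\nu_Z$, it is for the same reason a Zariski open condition on $Z$. Hence $(S,H)$ is DHKRS in degree $q$ as soon as for each $k$ there is \emph{one} $Z\in\kc_q(S)$ with $\nu_Z\le k\sqrt{qH^2}$ on $|kH|$. Taking powers of sections, we may also replace $H$ by a multiple.

\subsection{A triangle of monomials}
Let $q\ge\ell$ and $k$ be positive integers, and put
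\[
\lambda=\sqrt{\ell q},\qquad a=\lambda-\ell\ge0 .
\]
Let $\nu$ be the valuation of weights $(1,q)$ in the parameters $(z-1,y-1)$ at the point $(1,1)\in\IC^2$. The following is a form of \cite[Prop.~2.4]{Tev}.

\begin{lem}\label{lem:triangle}
Let $f=\sum c_{in}z^iy^{k-n}$ be a nonzero polynomial, the sum being over $0\le n\le k$ and $an\le i\le\lambda n$. Then $\nu(f)\le\lambda k$.
\end{lem}

\begin{proof}
Write $f=(y-1)^jg$ with $g(z,1)\ne0$. If $z^i$ occurs in $g(z,1)$, then its coefficient in $f$ is a nonzero multiple of $(y-1)^j$. So there are $n$ and $n'$ with $n+j\le n'\le k$ and $c_{in},c_{in'}\ne0$, whence
\[
a(n+j)\le i\le\lambda n\le\lambda(k-j).
\]
In particular $\ell n\ge aj$, and so $i\ge a(a/\ell+1)j=(q-\lambda)j$. The exponents of $g(z,1)$ thus lie in an interval of length $\lambda k-qj$, and its order $b$ at $z=1$ is at most this number. As $(z-1)^b(y-1)^j$ occurs in the Taylor expansion of $f$, we get $\nu(f)\le b+qj\le\lambda k$.
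\end{proof}

\subsection{Ample elliptic curves}

\begin{thm}\label{thm:elliptic}
There is a countable set $J\subset\IC$ with the following property. If some $|cH|$ contains a smooth connected curve $C$ of genus one whose $j$-invariant is not in $J$, then $(S,H)$ is DHKRS in every degree $q\ge C^2$.
\end{thm}

\begin{proof}
\emph{Theta functions.} Fix $\ell,q,k$ as above. For $\operatorname{Re}t>0$ let $E_t=\IC^*/e^{t\IZ}$; every elliptic curve has this form. Let $M_t$ be the line bundle on $E_t$ with multiplier $e^{-ta}z^{-\ell}$. The sections of $M_t^n$ are the holomorphic functions $\theta=\sum c_iz^i$ on $\IC^*$ with
\[
\theta(e^{-t}z)=(e^{-ta}z^{-\ell})^n\,\theta(z),\qquad\text{that is,}\qquad c_{i+n\ell}=e^{-t(i-an)}c_i .
\]
For $n\ge1$ a basis is therefore given by the $n\ell$ series
\[
\theta_{n,i}=\sum_{r\in\IZ}e^{-t\left(r(i-an)+n\ell\, r(r-1)/2\right)}z^{i+rn\ell},\qquad i\in\IZ,\quad an\le i<\lambda n .
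\]
In particular $\deg M_t=\ell$. For $n=0$ we take $\theta_{0,0}=1$.

Since $0\le i-an<n\ell$, the factor of $-t$ in the exponent is positive unless $r=0$, or $r=1$ and $i=an$; in these cases it is zero. So as $t\to+\infty$ along the real axis, $\theta_{n,i}$ tends locally uniformly to $z^i$, or to $z^{an}+z^{\lambda n}$ if $i=an$. The functions
\begin{equation}\label{eq:basis}
\theta_{n,i}(z)\,y^{k-n},\qquad 0\le n\le k,
\end{equation}
thus tend to linearly independent polynomials of the kind considered in Lemma~\ref{lem:triangle}. Hence they satisfy \eqref{eq:open} with $m=\lambda k$ for large real $t$. Their Taylor coefficients are holomorphic in $t$, so they do so for all $t$ outside a discrete subset of the half plane. Let $J$ be the countable set of all $j(E_t)$ for which $t$ is exceptional for some triple $(\ell,q,k)$.

\smallskip
\emph{From the curve to the surface.} Let $C$ be as in the statement, put $\ell=C^2$, and fix $q\ge\ell$ and $k$. Identify $C$ with some $E_t$. Since translations permute the line bundles of degree $\ell$ transitively, we can arrange that $\ko_S(C)|_C\cong M_t$. The surface is smooth along the smooth Cartier divisor $C$. Near the point $z=1$ of $C$, extend $z$ to a holomorphic function on $S$, and extend the above trivialisation of $M_t$ to one of $\ko_S(C)$. The section defining $C$ becomes a function $y$, and $(z,y)$ are local coordinates.

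Filtering by the order of vanishing along $C$, we find a basis of $H^0(S,kC)$ whose elements have the form
\[
F=y^{k-n}G,\qquad G\in H^0(S,nC),\quad 0\le n\le k,
\]
where for each $n$ the restrictions $G|_C\in H^0(M_t^n)$ are linearly independent. As $\delta\to0$ we have, near $(z,y)=(1,1)$,
\[
\delta^{n-k}F(z,\delta y)=y^{k-n}G(z,\delta y)\longrightarrow y^{k-n}G(z,0).
\]
The limits are linearly independent and lie in the span of \eqref{eq:basis}, so they satisfy \eqref{eq:open} with $m=\lambda k$. The same then holds for the functions $F(z,\delta y)$ when $\delta\ne0$ is small. In other words, for $Z=V\big((z-1)^q,\,y-\delta\big)$ we have $\nu_Z\le\lambda k=k\sqrt{qC^2}$ on $|kC|$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Every $j$-invariant occurs in each of the following families, where subscripts give the degrees of forms:
\begin{itemize}
\item plane cubics, with $C^2=9$;
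\item the curves $y_0^2f_2(x_0,x_1)=y_1^2g_2(x_0,x_1)$ in $\IP^1\times\IP^1$, with $C^2=8$;
\item the curves $y^2=f_4(x_0,x_1)$ in $\IP(1,1,2)$, with $C^2=8$;
\item Weierstrass sextics in $\IP(1,2,3)$, with $C^2=6$.
\end{itemize}
Up to eight general points of the plane are base points of a general pencil of cubics. On such a pencil $j$ is not constant, so it takes values outside $J$. Hence the blow-up of $9-\ell$ general points has a suitable anticanonical curve, with $C^2=\ell$. On $\Sym^2E$ we use $C_p\cong E$, with $C_p^2=1$. In all these cases Theorem~\ref{thm:elliptic} applies.

There remains the plane with $q=c^2$ and $c\in\{1,2\}$, where we argue as in \cite{DHKRS}. Take $Z$ on a smooth curve $\Gamma$ of degree $c$. Then $\nu_Z(\Gamma)=\Gamma^2$, and $\nu_Z(D)\le D\cdot\Gamma$ for every other integral curve $D$ by \eqref{eq:contact}. So $\nu_Z\le kc$ on $|\ko(k)|$.
\end{proof}

\section{Explicit covers with maximal Seshadri constant}\label{sec:appl}

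By Lemma~\ref{lem:semicont}, each case of Theorem~\ref{thm:C} requires only one example, which may be singular. One substitution produces all of them. Let $S$ be one of the following surfaces, with $H=\ko_S(1)$ and very general forms $\alpha_4,\beta_6,g_4$.
\begin{center}
\begin{tabular}{@{}llcl@{}}
\toprule
$S$ & weights other than $1$ & $H^2$ & $q$\\
\midrule
$w^2=y^3+\alpha_4(x,z)\,y+\beta_6(x,z)$ & $\deg y=2,\ \deg w=3$ & $1$ & $q=2$\\
$y^2=g_4(x,z,w)$ & $\deg y=2$ & $2$ & $q\ge2$\\
$\IP^2$, with coordinates $x,y,z$ & & $1$ & $q\ge9$\\
\bottomrule
\end{tabular}
\end{center}
Each is DHKRS in degree $q$ by Theorem~\ref{thm:elliptic}, applied to $\{z=0\}$ on the two del Pezzo surfaces and to a cubic on the plane.

At a general point of the chart $z=1$ the functions $x,y$ are local coordinates on $S$. A very general $Z\in\kc_q(S)$ therefore lies on a smooth germ $y=\xi(x)$, where $\xi$ is a polynomial of degree less than $q$. Let $X$ be the cyclic cover, with $N=H$, given by
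\begin{equation}\label{eq:cover}
s^q=z^{q-\deg y}\,y-z^q\,\xi(x/z).
\end{equation}
By Corollary~\ref{cor:cyclic} it is integral, and $\pi^*H$ has maximal Seshadri constant at a smooth point $p$ with $z\ne0$.

\subsection{Double planes}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
In the first row, \eqref{eq:cover} eliminates $y$ and leaves an equation $w^2=f_6(x,z,s)$. So $X$ is a double plane branched along a sextic, and $\pi^*H$ is the pull-back of a line. Apply Lemma~\ref{lem:semicont} to the family of all such double planes. It is classical that its very general member is the very general K3 surface of degree two, and that this surface has Picard number one \cite{Huy}.
\end{proof}

\subsection{Hypersurfaces}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
In the third row, $X$ is itself a surface of degree $q\ge9$ in $\IP^3$.

In the second row, the sections $x,z,w,s$ of $\pi^*H$ define a morphism $X\to\IP^3$. It is a closed embedding over the chart $z=1$, where $y=s^q+\xi(x)$. Its image therefore has degree $(\pi^*H)^2=2q$, and curves through $p$ keep their degrees and multiplicities. So the image has maximal Seshadri constant at a smooth point. This covers all even $d\ge4$.

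Now apply Lemma~\ref{lem:semicont} to the family of all surfaces of degree $d$. For $d\ge4$ its very general member has Picard number one by the Noether--Lefschetz theorem \cite{Voi}.
\end{proof}

\section{Remarks and a question}

\begin{rem}[Quintics and septics]
The degrees $5$ and $7$, left open in \cite{Rol}, were settled by Cao \cite[Prop.~7.1]{Cao} with finite covers of $S=\IP(1,1,2)$. For his surfaces, too, Proposition~\ref{prop:push} replaces the valuation theory. Let $d\ge4$, use coordinates $(x:z:y)$ with $\deg y=2$, and put $H=\ko(2)$. By \cite[Lemma~4.2]{Cao}, a very general $Z\in\kc_{2d}(S)$ lies in the smooth locus of a curve $\{P=0\}$ of degree $d$. After an automorphism, $Z$ is tangent to $y=0$ at the origin of the chart $z=1$. The surface
\[
X=\{s^d=P(x,z,zs-w^2)\}\subset\IP^3
\]
is finite of degree $2d$ over $S$ via $\pi=(x:z:zs-w^2)$. The only point $p$ over the origin is smooth, with tangent plane $s=0$. So $X$ is integral, $\ord_ps\ge2$, and $\pi^*P=s^d$ has order at least $2d$. Hence $\varepsilon(\ko_X(2);p)=2\sqrt d$.
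\end{rem}

\begin{rem}[Seshadri constants of ideals]
In the language of \cite[Sect.~5.4]{Laz}, Lemma~\ref{lem:curves} says that $H$ has Seshadri constant $\sqrt{H^2/q}$ along the ideal $I_Z$. The hypothesis of Proposition~\ref{prop:push} reads $I_Z\ko_{X,x}\subset\mathfrak m_x^q$, and this inclusion is what multiplies the constant by $q$.
\end{rem}

\begin{rem}[Special elliptic curves]
Can $J$ be taken to be empty in Theorem~\ref{thm:elliptic}? The proof given here needs the elliptic curve to vary and does not decide this.
\end{rem}

\begin{thebibliography}{DHKRS}

\bibitem[Bru]{Bru} J.~Bruce, \emph{A tropical viewpoint on the Nagata--Biran--Szemberg conjecture}, arXiv:2610.41931.

\bibitem[Cao]{Cao} X.-Z.~Cao, \emph{Maximal multipoint Seshadri constants on very general surfaces in projective three-space}, arXiv:2612.00688. Numbering refers to the version with this title; the preprint is also listed as \emph{Strict Nagata inequalities on very general complete intersection surfaces}.

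\bibitem[DHKRS]{DHKRS} M.~Dumnicki, B.~Harbourne, A.~K\"uronya, J.~Ro\'e and T.~Szemberg, \emph{Very general monomial valuations of $\IP^2$ and a Nagata type conjecture}, Comm. Anal. Geom. \textbf{25} (2017), 125--161.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[Huy]{Huy} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[Ito]{Ito} A.~Ito, \emph{Nagata's conjecture and multipoint Seshadri constants via Newton--Okounkov bodies}, arXiv:2612.12634.

\bibitem[Laz]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LU]{LU} A.~Laface and L.~Ugaglia, \emph{Irrational Seshadri constants from dihedral orbits}, arXiv:2609.26521.

\bibitem[Mat]{Mat} R.~Matsumoto, \emph{Elementary proof of Nagata's inequality for plane curves in arbitrary characteristic}, arXiv:2612.18883.

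\bibitem[MMSZ]{MMSZ} G.~Malara, {\L}.~Merta, J.~Szpond and M.~Zieli\'nski, \emph{Dihedral reflections and an infinite series of irrational Seshadri constants}, arXiv:2610.01783.

\bibitem[OAI]{OAI} OpenAI, \emph{Nagata's conjecture for plane curves}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[Rol]{Rol} S.~Rollenske, \emph{Transforming local positivity: from minimal valuations to irrational Seshadri constants}, arXiv:2611.18289.

\bibitem[Tev]{Tev} J.~Tevelev, \emph{On OpenAI's proof of the Nagata conjecture}, arXiv:2610.30050.

\bibitem[Voi]{Voi} C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
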